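\documentclass{article}
\usepackage{amsmath}
\usepackage{latexsym}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}[1][Proof]{\noindent{\textbf{#1} }}{\hfill$\Box$\bigskip}
\newcommand{\js}{\mathrm{js}}

\begin{document}

\title{Joints in graphs by double counting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In 2004 Bollob\'{a}s and Nikiforov showed that, for $r\geq2$ and $n>r^{8}$,
a graph of order $n$ with at least $t_{r}(n)$ edges either is the Tur\'{a}n
graph or has an edge lying in more than $n^{r-1}/r^{r+5}$ cliques of order
$r+1$. We give a short counting proof of their theorem. It yields the larger
bound $n^{r-1}/(3r^{r+2})$ for all $n\geq r^{2}$.
\end{abstract}

\section{Introduction}

We use the notation of \cite{Bol98}. In particular, $G(n)$ stands for a graph
on $n$ vertices, $e(G)$ for the number of edges of $G$, and $k_{s}(G)$ for the
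number of its $s$-cliques. The degree of a vertex $v$ is $d(v)$, and the least
and greatest degrees are $\delta(G)$ and $\Delta(G)$. The $r$-partite
Tur\'{a}n graph on $n$ vertices is $T_{r}(n)$; it has $t_{r}(n)$ edges. A
family of $(r+1)$-cliques with a common edge is a \emph{joint}, and the
\emph{jointsize} $\js_{r+1}(G)$ is the largest number of cliques in such a
family. (In \cite{BoNi08} this number is written $js^{(2,r+1,2)}(G)$.)

By a theorem of Erd\H{o}s \cite{Erd69}, if $n$ is large in terms of $r$, then
a graph $G=G(n)$ with more than $t_{r}(n)$ edges has
$\js_{r+1}(G)\geq n^{r-1}/(10r)^{6r}$. Bollob\'{a}s and Nikiforov
\cite{BoNi08} sharpened this as follows: if $r\geq2$, $n>r^{8}$,
$e(G)\geq t_{r}(n)$ and $G\neq T_{r}(n)$, then
\begin{equation}
\js_{r+1}(G)>\frac{n^{r-1}}{r^{r+5}}. \label{BN}
\end{equation}
They remove vertices of small degree to reach a large subgraph that has either
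a substantial surplus of edges or a high minimum degree, and they find a joint
in each case separately. Their paper also contains a stability theorem, which
we do not treat here, and in \cite{BoNi11} they used it to pass from edge
counts to clique counts. Later, Conlon, Fox and Sudakov
\cite[Section 3]{CFS20} used stability methods to find the asymptotically best
bound for graphs with $o(n^{r+1})$ cliques of order $r+1$.

The aim of this note is a short proof of (\ref{BN}) that quotes only
Tur\'{a}n's theorem. In fact, we obtain
\[
\js_{r+1}(G)>\frac{n^{r-1}}{3r^{r+2}}
\]
as soon as $n\geq r^{2}$. We put nonnegative weights on the vertices and edges
of $G$. The number of $(r+1)$-cliques is large compared with the total weight
(Lemma \ref{leglob}), and yet every $(r+1)$-clique is heavy (Lemma
\ref{leloc}), so the cliques must overlap a great deal. This one count covers
all degree sequences. We delete at most $r-1$ vertices, and only to make $n$
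divisible by $r$.

The closest earlier argument is that of Khad\v{z}iivanov and Nikiforov
\cite{KhNi79} for $r=2$, as presented in \cite[Section 2]{BoNi05}; there the
same edge weights are summed over all triangles. Lemma \ref{leglob} comes from
the usual proof of the Moon--Moser inequality \cite{MoMo62,KhNi78} by keeping
two error terms; one of them, which measures the spread of the degrees, also
appears in \cite[Section 4]{BoNi08}. Lemma \ref{leloc} rests on Erd\H{o}s's
idea of intersecting neighborhoods of the vertices of an $(r+1)$-clique, used
also in \cite[Section 2.2]{BoNi08}. Our contribution is the observation that
the two error terms cannot both be small on any one $(r+1)$-clique, which
makes a minimum degree condition unnecessary.

\section{Preliminary results}

Throughout, $r\geq2$. We need Tur\'{a}n's theorem \cite{Tur41} in its full
form: \emph{a graph of order $n$ with at least $t_{r}(n)$ edges either
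contains $K_{r+1}$ or is $T_{r}(n)$.}

If $r$ divides $n$, then $t_{r}(n)=(r-1)n^{2}/(2r)$. For any $n>r$, the graph
$T_{r}(n)$ arises by adding a vertex to a smallest class of $T_{r}(n-1)$,
which thereby becomes a largest class. As the degrees of $T_{r}(n)$ differ by
at most one, it follows that
\begin{equation}
t_{r}(n)-t_{r}(n-1)=\Delta(T_{r}(n-1))=\delta(T_{r}(n))
=\left\lfloor 2t_{r}(n)/n\right\rfloor . \label{tur}
\end{equation}

For the rest of this section let $G=G(n)$ and $q=n/r$. Say that a vertex $w$
\emph{misses} a vertex $v$ if $wv$ is not an edge; thus every vertex misses
itself. For a clique $S$, let $d(S)$ be the number of vertices that miss no
vertex of $S$, and let $c(S)$ be the number that miss at least two. In
particular, for an edge $uv$ exactly $c(uv)$ vertices miss both ends. Put
\[
f(v)=d(v)-(r-1)q,\qquad
W(G)=\sum_{v\in V(G)}f(v)^{2}+\sum_{uv\in E(G)}c(uv).
\]
If $r$ divides $n$ and $G=T_{r}(n)$, all the terms of $W(G)$ vanish.

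\subsection{A bound on $k_{r+1}(G)$}

\begin{lemma}
\label{leglob} If $e(G)\geq(r-1)n^{2}/(2r)$, then
\[
(r^{2}-1)\,k_{r+1}(G)\geq q^{r-2}\,W(G).
\]
\end{lemma}

\begin{proof}
Write $k_{s}=k_{s}(G)$. In the sums below, $S$ runs over the $s$-cliques and
$R$ over the $(s-1)$-cliques of $G$. For $1\leq s\leq r$ put
\[
x_{s}=\sum_{S}\bigl(d(S)-(r-s)q\bigr),
\]
so that $x_{1}=2e(G)-(r-1)qn\geq0$ and $x_{r}=(r+1)k_{r+1}$.

Let $2\leq s\leq r$. Every $s$-clique $S$ satisfies
\[
\sum_{v\in S}d(S-v)=n+(s-1)d(S)-c(S),
\]
since a vertex contributes $s$, $1$ or $0$ to each side according as it misses
none, exactly one or at least two of the vertices of $S$. Each $R$ lies in
$d(R)$ cliques $S$, so summing over $S$ gives
\[
\sum_{R}d(R)^{2}=nk_{s}+(s-1)\sum_{S}d(S)-\sum_{S}c(S).
\]
Put $a=(r-s+1)q$ and subtract the identity
\[
a\sum_{R}d(R)=ask_{s}=nk_{s}+(s-1)(r-s)qk_{s}.
\]
The result is $\sum_{R}d(R)(d(R)-a)=(s-1)x_{s}-\sum_{S}c(S)$. As
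$x_{s-1}=\sum_{R}(d(R)-a)$, this can be written as
\begin{equation}
(s-1)x_{s}=ax_{s-1}+\sum_{R}\bigl(d(R)-a\bigr)^{2}+\sum_{S}c(S). \label{rec}
\end{equation}

For $s=2$ the two sums in (\ref{rec}) add up to $W(G)$, so $x_{2}\geq W(G)$.
For $s\geq3$ we discard them, as they are nonnegative. Therefore,
\[
(r+1)k_{r+1}=x_{r}\geq W(G)\prod_{s=3}^{r}\frac{(r-s+1)q}{s-1}
=\frac{q^{r-2}\,W(G)}{r-1},
\]
the product being empty when $r=2$.
\end{proof}

\subsection{A Bonferroni type inequality for cliques}

\begin{lemma}
\label{leloc} Every $(r+1)$-clique $Q$ of $G$ satisfies
\[
\sum_{v\in Q}f(v)^{2}+q\sum_{uv\in E(Q)}c(uv)\geq\frac{q^{2}}{r+1}.
\]
\end{lemma}

\begin{proof}
A vertex that misses exactly $m$ vertices of $Q$ misses both ends of
$\binom{m}{2}$ edges of $Q$. Summing the inequality $m\leq1+\binom{m}{2}$ over
the vertices of $G$, we get
\[
\sum_{v\in Q}\bigl(n-d(v)\bigr)\leq n+\sum_{uv\in E(Q)}c(uv).
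\]
Since $n-d(v)=q-f(v)$ and $n=rq$, this says that
\[
\sum_{v\in Q}f(v)+\sum_{uv\in E(Q)}c(uv)\geq q.
\]
Put $t=q/(r+1)$. Then $f(v)^{2}\geq2tf(v)-t^{2}$ and $q\geq2t$, so the
left-hand side in the lemma is at least $2tq-(r+1)t^{2}=q^{2}/(r+1)$.
\end{proof}

\section{Existence of large joints}

To apply Lemma \ref{leglob} at the exact threshold $t_{r}(n)$, we make $n$ a
multiple of $r$. This is done by the standard deletion of a vertex of minimum
degree, adjusted so that an $(r+1)$-clique survives.

\begin{lemma}
\label{ledel} Let $n\geq r+2$. If $G=G(n)$ contains $K_{r+1}$ and
$e(G)\geq t_{r}(n)$, then there is a vertex $u$ such that $G-u$ contains
$K_{r+1}$ and $e(G-u)\geq t_{r}(n-1)$.
\end{lemma}

\begin{proof}
Let $v$ have minimum degree. The quantity
$m-\lfloor2m/n\rfloor=\lceil(1-2/n)m\rceil$ is nondecreasing in the integer
$m$, so (\ref{tur}) gives
\[
e(G-v)\geq e(G)-\lfloor2e(G)/n\rfloor\geq t_{r}(n-1).
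\]
By Tur\'{a}n's theorem we can take $u=v$, unless $G-v=T_{r}(n-1)$. In that
case every $(r+1)$-clique of $G$ contains $v$. Also, $G$ is not complete, as
$n-1>r$, so $v$ misses some vertex $u\neq v$. Then $u$ lies in no
$(r+1)$-clique, and $d(u)\leq\Delta(T_{r}(n-1))=t_{r}(n)-t_{r}(n-1)$. Thus $u$
has both properties.
\end{proof}

The main theorem now follows by summing Lemma \ref{leloc} over all
$(r+1)$-cliques.

\begin{theorem}
\label{main} Let $r\geq2$, and let $G=G(n)$ satisfy $e(G)\geq t_{r}(n)$ and
$G\neq T_{r}(n)$. Then
\begin{equation}
\js_{r+1}(G)\geq\frac{\lfloor n/r\rfloor^{r-1}}{(r+1)(r^{2}-1)}. \label{new}
\end{equation}
In particular, if $n\geq r^{2}$, then
\[
\js_{r+1}(G)>\frac{n^{r-1}}{3r^{r+2}}>\frac{n^{r-1}}{r^{r+5}}.
\]
\end{theorem}

\begin{proof}
Put $q=\lfloor n/r\rfloor$ and $J=\js_{r+1}(G)$. By Tur\'{a}n's theorem $G$
contains $K_{r+1}$, so $J\geq1$ and we may suppose that $q\geq2$. Applying
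Lemma \ref{ledel} $n-rq$ times, we obtain a subgraph $H$ of order $rq$ with
$e(H)\geq t_{r}(rq)=(r-1)(rq)^{2}/(2r)$ and $k_{r+1}(H)>0$.

Each edge of $H$ lies in at most $J$ of its $(r+1)$-cliques. Each vertex $v$
of $H$ lies in at most $qJ$ of them, since fewer than $rq$ edges of $H$ meet
$v$, and every such clique through $v$ uses $r$ of these edges. Hence, summing
Lemma \ref{leloc} over the $(r+1)$-cliques of $H$, with all weights computed
in $H$, and then using Lemma \ref{leglob}, we get
\[
\frac{q^{2}}{r+1}\,k_{r+1}(H)\leq qJ\,W(H)
\leq qJ\,\frac{r^{2}-1}{q^{r-2}}\,k_{r+1}(H).
\]
Cancelling $k_{r+1}(H)$ gives (\ref{new}).

If $n\geq r^{2}$, then $q\geq r$, and so $n/r<q+1\leq(1+1/r)q$. Since also
$(r+1)(r^{2}-1)<(1+1/r)r^{3}$, inequality (\ref{new}) yields
\[
J>\frac{(n/r)^{r-1}}{(1+1/r)^{r}\,r^{3}}>\frac{n^{r-1}}{3r^{r+2}}.
\]
The remaining inequality holds because $3<r^{3}$.
\end{proof}

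When $r$ divides $n$ and $n\geq2r$, the graph $T_{r}(n)$ with one extra edge
has jointsize $(n/r)^{r-1}$ (see \cite{BoNi08,BoNi11}). Thus (\ref{new}) is
within a factor of order $r^{3}$ of the truth, whereas for (\ref{BN}) this
example leaves a factor of $r^{6}$. Our constant is not the best possible: for
$r=2$ we get about $n/18$, while the correct value is about $n/6$, by a
theorem of Edwards and of Khad\v{z}iivanov and Nikiforov (see
\cite{BoNi05,KhNi79}).

\end{document}
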